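\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem,booktabs,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm e}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.1em,itemsep=0.2em,topsep=0.3em}
\title{The Kesten--Stigum Threshold of the Kikuchi Hierarchy for $k$XOR}
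\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Level $\ell$ of the Kikuchi hierarchy solves planted noisy $k$XOR with
bias $\rho$ from $C\rho^{-2}n^{k/2}/\ell^{k/2-1}$ clauses, for a large
constant $C$. Schmidhuber and Hastings, who proved this, asked for the
true constant, in the sense of a Kesten--Stigum threshold.

We determine the Kesten--Stigum threshold of the Kikuchi graph at every
level and every arity $k\ge3$. It is given by the first zero of a
matching polynomial. For $k=3$ and $k=4$ it is, to leading order in $n$,
\[
 \rho^2m=\frac{n^{3/2}}{6h_\ell}
 \qquad\text{and}\qquad
 \rho^2m=\frac{n^2}{12h_\ell^2},
\]
where $h_\ell\sim2\sqrt\ell$ is the largest zero of the $\ell$th Hermite
polynomial. Above $1+\eps$ times the threshold, we achieve strong
detection and almost exact recovery in time
$\binom n\ell(n/\rho)^{O(1)}$, for every $\ell=o(n)$ and every bias,
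however small. At fixed bias, $\binom n\ell$ can be replaced by its
square root. Below $1-\eps$ times the threshold, every weighted sum over
walks without repeated clauses fails, whatever the weights and the
lengths of the walks.

The proofs count walks up to commutation, as heaps of pieces, and use
reverse hypercontractivity to turn a subexponentially small correlation
into recovery.
\end{abstract}

\section{Introduction}

For planted problems with pairwise observations, the point where efficient
algorithms begin to work is often known exactly. In a sparse graph of mean
degree $d$, whose edges carry a hidden signal with bias $\rho$, a walk of
length $t$ retains a fraction $\rho^t$ of the signal, and about $d^t$
walks leave each vertex. Summing over walks succeeds when $\rho^2d>1$.
This is the Kesten--Stigum threshold~\cite{KS}, and it is attained by
self-avoiding and non-backtracking walks~\cite{Mas,MNS,BLM,HS}.

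For observations of arity $k\ge3$ there is a threshold for each running
time. The standard way to trace them out is the Kikuchi
hierarchy~\cite{WEM,Has}, whose level $\ell$ is a graph on the
$\ell$-element subsets of the variables. For planted noisy $k$XOR with $n$
variables and $m$ clauses, Schmidhuber and Hastings~\cite[Theorem~2.2]{SH}
proved that
\begin{equation}\label{eq:old}
 m\ \ge\ C_{k,\delta}\,\rho^{-2}\,\frac{n^{k/2}}{\ell^{k/2-1}}
\end{equation}
clauses suffice for strong detection and weak recovery in time
$n^{\ell+O_k(1)}$, when $\rho$ is fixed and $\ell\log n\le n^{1-\delta}$.
Their constant is large and unspecified. It matters, because a factor $C$
in \eqref{eq:old} multiplies the exponent of the running time by
$C^{2/(k-2)}$. They left its true value as an open problem.

We compute the Kesten--Stigum threshold of the level-$\ell$ Kikuchi graph,
give an algorithm that attains it, and prove that weighted sums over walks
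without repeated clauses cannot pass it. For large $\ell$ the threshold is
$\kappa_kn^{k/2}/\ell^{k/2-1}$, with $\kappa_3=1/12$, $\kappa_4=1/48$, and
a closed formula for every $k$.

\subsection{The obstruction, and the right count}

The condition $\rho^2d>1$ gives the wrong answer in the Kikuchi graph. For
$k=4$ and large $\ell$, the threshold is at $\rho^2d\sim\ell/8$. The
reason is that a step changes only a few elements of an $\ell$-set, so
most pairs of steps commute. Walks that differ by such commutations use the
same clauses and carry the same evidence, and they should be counted once.
The resulting classes are the \emph{heaps of pieces} of Cartier--Foata and
Viennot~\cite{CF,Vie}, whose growth rate is known exactly.

Turning this count into an algorithm meets two difficulties. First, a walk
needs about $\log\binom n\ell$ steps to join two given rows, and keeping
so long a walk self-avoiding would multiply the exponent of the running
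time by a constant. We shorten the walks by attaching trees of clauses at
both ends. Second, at high levels two walks typically overlap, and the
second moment method gives only a correlation of $\eu^{-o(\ell)}$ with the
signal. We show that this is enough, at the price of slightly more noise.

\subsection{Contributions}

\begin{enumerate}
\item\emph{Inference at the threshold (Theorem~\ref{thm:main}).} The
constant in \eqref{eq:old} is replaced by $1+\eps$ times the exact
Kesten--Stigum value. The theorem also covers all $\ell=o(n)$ and all
biases, and it gives almost exact recovery. Vanishing bias at odd arity
was a second open problem in~\cite{SH}.
\item\emph{A matching converse (Theorem~\ref{thm:sharp}).} Below the
threshold, no statistic built from walks without repeated clauses
correlates with $x_1x_2$. Above it, such statistics reach correlation
$1-o(1)$. The transition is at the same point for detection, and it is
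exact already at each fixed level.
\end{enumerate}

\subsection{Related work}

\paragraph{The hierarchy.}
The Kikuchi hierarchy is due to Wein, El~Alaoui, and Moore~\cite{WEM} and
to Hastings~\cite{Has}. Its analyses for $k$XOR lost logarithmic
factors~\cite{GKM,HKM} until~\cite{SH}. Zhu, Ren, and Liu~\cite{ZRL} have
since determined the sum-of-squares degree of strong refutation at fixed
accuracy, up to constants and at all large densities. For tensor PCA,
Kothari and Xu~\cite{KX} bound Kikuchi norms up to constants, and Bandeira
et al.~\cite{BKNPW} identify the limits of dense Kikuchi matrices.

\paragraph{Counting even covers.}
Li~\cite{Li}, for tensor PCA, and Mao~\cite{Mao}, for $k$XOR with degree
parameter $O(\log n/\log\log n)$, count chains of gadgets by color coding.
Gupta, He, O'Donnell, and Singer~\cite{GHOS} obtain a quadratic speedup
for detection at large constant $k$ from the birthday paradox. The closest
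result with an explicit constant is by Babakhani et al.~\cite{HCE}. They
list all even covers of a large fixed size $l$, in time $n^{kl/4+O(1)}$,
and detect at $\rho^2m\approx k^{-k/2}(\eu/l)^{k/2-1}n^{k/2}$ for fixed
$\rho$; their recovery guarantee loses logarithms. At the same density,
Theorem~\ref{thm:main}(2) has a running-time exponent that is
asymptotically smaller by a factor $8\eu$ for $k=3$ and $6\eu$ for $k=4$.

\paragraph{Borrowed tools.}
Evaluating self-avoiding walks by color coding~\cite{AYZ} follows Hopkins
and Steurer~\cite{HS}. Our trees are a variant of the guiding state
of~\cite{SOKB}. The second moment calculation has the form used for spread
measures in~\cite{MNSZ}. The comparison of noise with percolation goes
back to~\cite{Lyons,EKPS}. Other tools are credited where they are used.

\subsection{How to read this paper}

Section~\ref{sec:results} states the results and
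Section~\ref{sec:overview} outlines the proofs.
Sections~\ref{sec:prelim} and~\ref{sec:count} develop the counting
estimates. Section~\ref{sec:closed} applies them to closed walks.
Sections~\ref{sec:guided} and~\ref{sec:recovery} give the algorithm. The
lower bounds, in Section~\ref{sec:lower}, need no estimate beyond
Section~\ref{sec:prelim}.

\section{Model and main results}\label{sec:results}

An instance is a sequence $I=(F_i,y_i)_{i\le m}$, where the supports
$F_i\in\binom{[n]}k$ are independent and uniform. Under the null law $Q$,
the $y_i$ are independent uniform signs. Under the planted law
$P_{\rho,x}$, we have $y_i=\eta_ix^{F_i}$, where $x\in\{\pm1\}^n$,
$x^F:=\prod_{v\in F}x_v$, and the $\eta_i$ are independent signs of mean
$\rho\in(0,1]$. Write $P$ for the joint law of a uniform $x$ and its
instance. The bias is known and may depend on $n$.

\emph{Strong detection} means distinguishing planted from null with error
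probability $o(1)$. \emph{Almost exact recovery} means finding, with
probability $1-o(1)$, an assignment that agrees with $x$ on all but $o(n)$
coordinates, up to a global sign if $k$ is even. Running times count
arithmetic operations.

Fix $k\ge3$, and put $r:=\lfloor k/2\rfloor$ and
\[
 (\sigma,\beta):=
 \begin{cases}(1,\,1),&k\text{ even},\\
 \bigl(2,\,\tfrac12\binom{2r}r\bigr),&k\text{ odd},\end{cases}
 \qquad a:=\sigma r\ge2 .
\]

\begin{definition}[Moves and walks]
A \emph{row} is a set $S\in\binom{[n]}\ell$. For even $k$, a \emph{move}
at $S$ is a clause with $|F\cap S|=r$, and it leads to $S\sd F$. For odd
$k$, it is a pair of clauses $F,F'$ that meet in exactly one variable,
the \emph{root}, such that each of $F\setminus F'$ and $F'\setminus F$ has
exactly $r$ variables in $S$. It leads to $S\sd F\sd F'$. A sequence of
moves is a \emph{rainbow walk} if no clause index is used twice.
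\end{definition}

A move thus uses $\sigma$ clauses, and replaces $a$ \emph{inputs} by $a$
\emph{outputs}. At both parities, the moves include all edges of the
graphs in~\cite{SH}. Define
\begin{equation}\label{eq:mu}
 \mu_\ell(\xi):=\sum_{0\le j\le\ell/a}
 \frac{\ell!}{(\ell-aj)!\,(a!)^j\,j!}\,(-\beta\xi)^j .
\end{equation}
This is the matching polynomial of the complete $a$-uniform hypergraph on
$\ell$ vertices. For $\ell\ge a$, let $\xi_\ell$ be its smallest positive
zero. The \emph{Kesten--Stigum threshold} is
\begin{equation}\label{eq:KS}
 \KS_\ell:=r!\,\omega_\ell\binom nk n^{-k/2},
 \qquad \omega_\ell:=\xi_\ell^{1/\sigma}.
\end{equation}
By Lemma~\ref{lem:critical}, as $\ell\to\infty$,
\begin{equation}\label{eq:kappa}
 \KS_\ell\sim\kappa_k\frac{n^{k/2}}{\ell^{k/2-1}},
 \qquad
 \kappa_{2r}=\frac{(r-1)^{r-1}}{r^{r+1}\binom{2r}r},
 \qquad
 \kappa_{2r+1}=\frac{(r!)^2}{(2r+1)!}\cdot
 \frac{(2r-1)^{r-1/2}}{\sqrt r\,(2r)^r}.
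\end{equation}
For $k\in\{3,4\}$ one has
$\mu_\ell(\xi)=\xi^{\ell/2}\mathit{He}_\ell(\xi^{-1/2})$, which gives the
formulas in the abstract and Table~\ref{tab:KS}.

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lcccc@{}}
\toprule
 &$\ell=2$&$\ell=3$&$\ell=4$&$\ell\to\infty$\\
\midrule
$k=3$&$1/6$&$1/(6\sqrt3)$&$1/\bigl(6\sqrt{3+\sqrt6}\,\bigr)$&$1/(12\sqrt\ell)$\\
$k=4$&$1/12$&$1/36$&$1/(36+12\sqrt6)$&$1/(48\ell)$\\
\bottomrule
\end{tabular}
\caption{The threshold $\KS_\ell/n^{k/2}$ for large $n$. The entry
$k=4$, $\ell=2$ is the classical condition $\rho^2d=1$ in the graph on
pairs.}\label{tab:KS}
\end{table}

\begin{theorem}[Detection and recovery at the threshold]\label{thm:main}
Fix $k\ge3$ and $\eps\in(0,1)$. Let $a\le\ell=o(n)$ and $\rho\in(0,1]$,
and suppose that
\begin{equation}\label{eq:above}
 \rho^2m\ \ge\ (1+\eps)\,\KS_\ell .
\end{equation}
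A randomized algorithm achieves strong detection and almost exact
recovery, uniformly in $x$, in time
\begin{enumerate}
\item $\binom n\ell\,(n/\rho)^{O_{k,\eps}(1)}$ in general;
\item $\binom n\ell^{1/2}\,n^{O_{k,\eps,\rho}(1)}$ if $\rho$ is fixed.
\end{enumerate}
\end{theorem}

\begin{remark}
The majority vote of \cite[Theorem~2.3]{SH} turns constant overlap into
exact recovery from $O(\rho^{-2}n\log n)$ fresh clauses. In the setting
of \eqref{eq:old} this is $o(m)$, so exact recovery holds there at the
same threshold.
\end{remark}

For $A\subseteq[m]$ put $y_A:=\prod_{i\in A}y_i$. A \emph{level-$\ell$
walk statistic} is a sum $g=\sum_Ag_Ay_A$ over the index sets $A$ of
rainbow walks. The walks may have any length, and the coefficients $g_A$
may be arbitrary functions of all the supports. For example, deleting the
terms with a repeated clause from any entry of any polynomial in a
reweighted Kikuchi matrix leaves a walk statistic. Taking suprema over
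this class, define
\[
 \Adv_\ell:=\sup_g\frac{|\E_Pg-\E_Qg|}{\sqrt{\Var_Qg}},
 \qquad
 \Corr_\ell(U):=\sup_g\frac{(\E_P[g\,x^U])^2}{\E_P[g^2]}
 \quad(U\subseteq[n]).
\]

\begin{theorem}[The threshold is exact]\label{thm:sharp}
Fix $k\ge3$ and $\eps\in(0,1)$, and let $a\le\ell\le n$ and
$\rho\in(0,1]$.
\begin{enumerate}
\item If $\rho^2m\le(1-\eps)\KS_\ell$, then $\Adv_\ell\le C_{k,\eps}$, and
$\Corr_\ell(U)\le(C_{k,\eps}\,b/n)^b$ whenever $|U|=2b>0$.
\item There is $c_k>0$ such that, if $\rho^2m\ge(1+\eps)\KS_\ell$ and
$\ell\le n^{c_k}$, then $\Adv_\ell\to\infty$, thresholding a walk
statistic achieves strong detection, and $\Corr_\ell(U)\to1$ for $|U|=2$.
\end{enumerate}
\end{theorem}

The algorithm uses walks with trees attached to their ends. These
statistics have their transition at $\KS_\ell$ as well, throughout the
range $\ell=o(n)$ (Propositions~\ref{prop:guided}
and~\ref{prop:guided-lower}).

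\begin{remark}[What ``exact'' means here]
The converse concerns walk statistics. It does not cover walks that reuse
a clause, and it is not a lower bound on running time. Indeed, at fixed
bias and large $\ell$, Theorem~\ref{thm:main}(2) at level $2\ell$ goes
below $\KS_\ell$ by a factor approaching $2^{k/2-1}$ in time
$\binom n\ell n^{O(1)}$. Our algorithm is a dynamic program rather than an
eigenvector computation, and its polynomial overhead depends on $\eps$. We
do not treat refutation.
\end{remark}

\section{Overview of the proofs}\label{sec:overview}

\subsection{Walks as heaps}

Think of the $\ell$ variables of a row as sitting in $\ell$ \emph{lanes}.
A move occupies $a$ lanes and changes their contents, so a walk up to
commutation is a heap of pieces on the lanes. Put
\[
 \lambda:=m\Big/\binom nk,\qquad p:=\rho^2\lambda .
\]
Each clause of a walk contributes $p$ to the squared signal-to-noise
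ratio. It also brings $k/2$ new variables on average, and it can be routed
through its lanes in $r!$ ways. Its total weight is therefore
$pn^{k/2}/r!$. The generating function of heaps is $1/\mu_\ell$, so the
sum over walks diverges exactly when this weight reaches $\omega_\ell$.

\subsection{Deleting an overlap}

The second moment is governed by the probability that a random walk
contains a given family $B$ of clauses. If we delete $B$ from a heap and
let the lanes pass through, we get another heap. The original is recovered
by recording where each segment of $B$ was attached. So the interior of
$B$ costs exactly its weight, and only its boundary needs an estimate. A
family that fills a whole lane leaves that lane empty, which we show is
exponentially unlikely.

\subsection{From correlation to assignments}

At high levels we estimate products $x^U$ with $|U|=\Theta(\ell)$, with
correlation $\eu^{-o(\ell)}$. This lets us guess a block of $\Theta(\ell)$
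coordinates with probability $\eu^{-o(\ell)}$ over the instance. By
reverse hypercontractivity, almost every instance has a comparable success
probability once we resample a few of its clauses. Repetition gives a
short list for each block, and short lists make most coordinates
predictable.

\subsection{Lower bounds: cutting a closed walk}

For linear combinations of monomials, noise of bias $\rho$ has the same
first two moments as keeping each clause with probability $\rho^2$. So it
suffices to count the walks that survive this thinning. One set of clauses
can be read as a walk from many starting rows. We remove this overcount by
choosing a starting row from which every move descends from $U$.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C$ depend only on $k$ and $\eps$ unless indicated, and $n$ is
large. We write $(n)_j=n(n-1)\cdots(n-j+1)$. For a family $A$ of supports,
$\partial A$ is their symmetric difference.

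\subsection{Heaps and the critical weight}

A \emph{letter} on the lanes $[\ell]$ is an $r$-subset of $[\ell]$ if $k$
is even, and an unordered pair of disjoint $r$-subsets if $k$ is odd. It
occupies $a$ lanes, and each set of $a$ lanes carries $\beta$ letters. A
\emph{heap} $h$ is a word in the letters, up to swapping adjacent letters
with disjoint lanes. Its $|h|$ letters are its \emph{pieces}, and a piece
is \emph{minimal} if it can be moved to the front.

Each piece consists of $\sigma$ \emph{nodes}, one for each of its
$r$-sets. The nodes cut the lanes into \emph{wires}. For odd $k$, the two
nodes of a piece are joined by one more wire, the root. So every node
meets $k$ wires. A heap is determined by the lists of nodes along its
lanes, together with the pairing of nodes into pieces.

We use the inversion formula for heaps~\cite{CF,Vie}. For $0\le b\le\ell$,
\begin{equation}\label{eq:inversion}
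 \sum_{h:\ \text{every minimal piece meets }[b]}\xi^{|h|}
 \ =\ \frac{\mu_{\ell-b}(\xi)}{\mu_\ell(\xi)} .
\end{equation}
The case $b=\ell$ counts all heaps. By Pringsheim's theorem, its radius of
convergence is $\xi_\ell$, which is therefore nonincreasing in $\ell$. The
next lemma is a standard calculation in the style of Shearer~\cite{She}.

\begin{lemma}\label{lem:critical}
Let $y_a:=(a-1)^{a-1}/a^a$.
\begin{enumerate}
\item There are at least $\xi_\ell^{-u}$ heaps with $u$ pieces.
\item If $0\le\xi\le(1-\delta)\xi_\ell$, then \eqref{eq:inversion} is at
most $\delta^{-b}$.
\item $\beta\xi_\ell\binom{\ell-1}{a-1}\to y_a$ as $\ell\to\infty$. Hence
\eqref{eq:kappa} holds, and $\omega_\ell\asymp\ell^{1-k/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of heaps is submultiplicative in $u$, so Fekete's lemma gives
(1). Put $G_j:=\mu_{j-1}/\mu_j$. By \eqref{eq:inversion}, for
$0\le\xi<\xi_\ell$ and $j\le\ell$, the quantity $G_j\ge1$ is nondecreasing
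in both $\xi$ and $j$. The recurrence
$\mu_j=\mu_{j-1}-\beta\xi\binom{j-1}{a-1}\mu_{j-a}$, valid for $j\ge a$,
reads
\begin{equation}\label{eq:rec}
 1-\frac1{G_j}=\beta\xi\binom{j-1}{a-1}G_{j-1}\cdots G_{j-a+1}.
\end{equation}
The right side is $\xi$ times a nondecreasing function, and it is below
$1$ for $\xi<\xi_\ell$. So it is at most $1-\delta$ when
$\xi\le(1-\delta)\xi_\ell$. Thus $G_j\le1/\delta$, which proves (2).

If $\beta\xi\binom{\ell-1}{a-1}\le y_a$, induction in \eqref{eq:rec} gives
$\mu_j>0$ and $G_j\le a/(a-1)$ for all $j\le\ell$. This is the lower bound
in (3). For the upper bound, suppose that $\xi<\xi_\ell$ and
$\beta\xi\binom{j-1}{a-1}\ge y>y_a$ for all $j\in[\ell-J,\ell]$. Since
$1+y_aG^a\ge G$ for $G\ge0$, these $j$ satisfy
\[
 G_j\ge1+yG_{j-a+1}^a\ge G_{j-a+1}+y-y_a .
\]
Hence $G_{\ell-1}\ge(y-y_a)J/a$. But \eqref{eq:rec} gives
$yG_{\ell-1}\le1$, so $J$ is bounded in terms of $y$. This proves (3).
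\end{proof}

\subsection{Two moments}

Let $Y_F:=\sum_{i:F_i=F}y_i$ and $Y^A:=\prod_{F\in A}Y_F$. Let $\nu$ be a
law on families $A\subseteq\binom{[n]}k$ with $\partial A=U$ and
$1\le|A|\le V<m$. Define
\begin{equation}\label{eq:f}
 f_U:=\E_{A\sim\nu}\frac{Y^A}{(\rho\lambda)^{|A|}},
 \qquad
 \Sigma:=\E_{A'\sim\nu}\sum_{\varnothing\ne B\subseteq A'}
 p^{-|B|}\,\nu(B\subseteq A).
\end{equation}

\begin{lemma}\label{lem:moments}
Under $P_{\rho,x}$, we have $(1-V/m)^V\le\E[f_Ux^U]\le1$ and
$\E f_U^2\le1+\Sigma$. Under $Q$, we have $\E f_U=0$ and
$\E f_U^2\le\Sigma$.
\end{lemma}
\begin{proof}
Put $M:=\binom nk$. Expanding over clause indices gives
$\E[Y^Ax^U]=(m)_{|A|}(\rho/M)^{|A|}$. In the expansion of $Y^AY^{A'}$, let
$B\subseteq A\cap A'$ be the set of supports that use the same index in
both factors, and let $j:=|A|+|A'|-|B|$. Then
\begin{equation}\label{eq:pair}
 0\le\E[Y^AY^{A'}]=\sum_{B\subseteq A\cap A'}(m)_jM^{-j}\rho^{j-|B|}
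 \le(\rho\lambda)^{|A|+|A'|}\sum_{B\subseteq A\cap A'}p^{-|B|}.
\end{equation}
Now average over $A$ and $A'$. Under $Q$, only the terms with $B=A=A'$
remain.
\end{proof}

\section{A sharp count of sub-heaps}\label{sec:count}

Sections~\ref{sec:count}--\ref{sec:guided} assume \eqref{eq:above}. Put
\[
 \omega:=(1+\eps/4)\,\omega_\ell,\qquad \xi:=\omega^\sigma,\qquad
 W_j(t):=\sum_{h\text{ on }[j],\ |h|\le t}\xi^{|h|},\qquad
 V:=2k(\ell+t).
\]
The \emph{random heap} takes each value $h$ on $[\ell]$ with $|h|\le t$
with probability $\xi^{|h|}/W_\ell(t)$. We will always have $V=o(n)$, so
\eqref{eq:KS} and \eqref{eq:above} give
\begin{equation}\label{eq:slack}
 (1+\eps/4)\,r!\,\omega\,(n-V)^{-k/2}\le p .
\end{equation}

\subsection{Empty lanes}

Let $\psi_q:=W_{\ell-q}(t)/W_\ell(t)$, the probability that $q$ given
lanes are empty.

\begin{lemma}\label{lem:empty}
There are $c_0,C_0>0$ with the following property. For every integer
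$t_0\ge C_0\ell$ there is $t\in[t_0,3t_0]$, computable in time polynomial
in $t_0$, such that $\psi_q\le3\eu^{-c_0qt/\ell}$ for all $0\le q\le\ell$.
\end{lemma}
\begin{proof}
Put $\gamma:=\xi/\xi_\ell\in[1+\eps/4,2]$. By Lemma~\ref{lem:critical},
\begin{equation}\label{eq:W}
 \gamma^u\le W_\ell(u)\le\delta^{-\ell}
 \Bigl(\frac\gamma{1-\delta}\Bigr)^u\qquad(0<\delta<1).
\end{equation}
Choose $t\ge t_0$ to maximize $16^{-t}W_\ell(t)$. The case $\delta=1/2$
shows that $t\le3t_0$, and the values $W_\ell(u)$ can be computed from the
series $1/\mu_\ell$. By maximality, $W_\ell(t+v)\le16^vW_\ell(t)$ for all
$v\ge0$. The case $1-\delta=\gamma^{-1/2}$ of \eqref{eq:W} shows that, for
large $C_0$, the heaps with at most $t/2$ pieces have total weight at most
$\gamma^{-t/8}W_\ell(t)$.

Since $\psi_q$ is nonincreasing, we may assume $1\le q\le\ell/2$. It
remains to bound the weight of the heaps $h$ on $[\ell-q]$ with
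$t/2<|h|\le t$. There are none unless $\ell-q\ge a$. Fix a word for each
such $h$. Directly after each of its pieces, we may insert one letter that
contains the least lane of that piece and exactly one of the $q$ unused
lanes. There are $D=\beta q\binom{\ell-q-1}{a-2}$ such letters, and
$D\xi\ge cq/\ell$ by Lemma~\ref{lem:critical}(3).

The new heap determines $h$, by deleting the pieces that meet the last $q$
lanes. Each inserted piece was placed after its predecessor on one of its
$a$ lanes. So a heap with $v$ inserted pieces arises in at most $a^v$
ways, and
\[
 \sum_h\xi^{|h|}\Bigl(1+\frac{D\xi}{32a}\Bigr)^{|h|}
 \le\sum_{v\ge0}32^{-v}W_\ell(t+v)\le2W_\ell(t).
\]
As $|h|>t/2$, these heaps have weight at most
$2\eu^{-cqt/\ell}W_\ell(t)$.
\end{proof}

\subsection{Splicing}

A \emph{pattern} is a set of nodes, paired up if $k$ is odd, together with
a list of \emph{strands}. A strand is a sequence of distinct nodes, and
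each node lies on exactly $r$ strands. A strand is either \emph{free}, or
\emph{pinned} to the start, the end, or the whole of a specified lane.
Only a strand pinned to a whole lane may be empty.

An \emph{occurrence} of the pattern in a heap maps its nodes injectively
to nodes, and its pairs to pieces. It also assigns a lane to each strand,
so that the strand becomes a run of consecutive nodes on that lane. The
pins must be respected, and strands through a common node must receive
different lanes.

\begin{lemma}[Splicing]\label{lem:splice}
Suppose a pattern has $v$ nodes and $u$ free strands, and pins $q$ whole
lanes. Its expected number of occurrences in the random heap is at most
$\omega^vV^u\psi_q$.
\end{lemma}
\begin{proof}
Delete the pieces of an occurrence from $h$. This leaves a heap $h^-$ with
at most $t$ pieces that avoids the $q$ lanes, and
$\xi^{|h|}=\omega^v\xi^{|h^-|}$. To recover $h$ and the occurrence, insert
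the free strands one at a time into the lane lists of $h^-$, and then
attach the pinned strands. Each free strand goes into one of at most
$\ell+at\le V$ gaps. Summing over $h^-$ gives
$\omega^vV^uW_{\ell-q}(t)/W_\ell(t)$.
\end{proof}

\subsection{Shapes and placements}\label{sec:placements}

A \emph{shape} is a set of nodes, each meeting $k$ distinct wires, in
which no two nodes meet the same $k$ wires. Each wire either joins two
nodes or is a \emph{leg} with one end. A \emph{labeling} maps the legs
bijectively to $U$ and the other wires injectively to $[n]\setminus U$. It
turns the nodes into a family $A$ of $k$-sets with $\partial A=U$. Our
laws $\nu$ come from a random shape with at most $V$ wires and a uniform
labeling.

Fix a nonempty $B$ with $\nu(B\subseteq A)>0$. Every variable lies in at
most two members of $B$. Call the variables of $\partial B\setminus U$
\emph{dangling}, and put
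\[
 d:=|\partial B\setminus U|,\qquad e:=|\partial B\cap U|.
\]
Then $B$ has $(k|B|+d-e)/2$ variables outside $U$. A \emph{placement} of
$B$ maps its members injectively to nodes and its variables injectively to
wires. It preserves incidence, and sends a variable to a leg exactly when
it lies in $U$. Since $B\subseteq A$ means that the labeling agrees with
some placement,
\begin{equation}\label{eq:place}
 \nu(B\subseteq A)\le
 \frac{\E\,\#\{\text{placements of }B\}}
 {(|U|)_e\,(n-V)^{(k|B|+d-e)/2}} .
\end{equation}

Suppose that a subfamily $B_0$ is placed on the nodes of a heap. Call a
variable \emph{inner} if it is placed on a wire of the heap between two of
these nodes. Call all other incidences of $B_0$ \emph{loose ends}. The
placement induces a \emph{marking}, which declares each incidence to be an
input, an output, or a root. It also induces a \emph{routing}, a bijection
from inputs to outputs at each member.

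\begin{lemma}\label{lem:marking}
Given the inner variables, the marking is determined by its values on the
loose ends.
\end{lemma}
\begin{proof}
A marking is a flow with values in $\{0,\pm1\}$, conserved at every
member. Let $\phi$ and $\phi'$ be two markings that agree on the loose
ends. Then $\phi-\phi'$ is a circulation on the inner variables. Let
$\tau$ give the position of each member's piece in a word for the heap
inducing $\phi$, so that $\phi=\sign\nabla\tau$. Summing over inner
variables,
\[
 0=\sum(\phi-\phi')\nabla\tau=\sum\bigl(|\nabla\tau|-\phi'\nabla\tau\bigr).
\]
Every term is nonnegative, so $\phi'=\phi$ wherever $\phi\ne0$. By
symmetry, $\phi=\phi'$.
\end{proof}

Given a marking, there are $r!^{|B_0|}$ routings. Following a routing
along the inner variables splits $B_0$ into strands. Let $d_0$ be the
number of dangling roots, which is zero for even $k$. For each dangling
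root, add a partner node lying on $r$ free strands of one node each. This
gives a pattern with $|B_0|+d_0$ nodes. Distinct placements of $B_0$ with
the given marking and routing yield distinct occurrences of this pattern.

\section{Closed walks: the threshold at each level}\label{sec:closed}

Here we prove Theorem~\ref{thm:sharp}(2). Let $U$ be empty or a pair, and
let $\ell\le n^{c_k}$. Take $t$ from Lemma~\ref{lem:empty} with
$t_0=\lceil3\ell\log n/c_0\rceil$. Then $\psi_q\le3n^{-3q}$ and
$V\le n^{2c_k}$.

Condition the random heap on having at least three nodes in every lane.
By Lemma~\ref{lem:splice}, applied to a whole lane with at most two nodes,
the excluded event has probability $O(\ell V^{2a}\psi_1)=o(1)$ for small
$c_k$. Close up each lane by identifying its first and last wires, and
call the resulting wire a \emph{seam}. If $|U|=2$, leave lane $1$ open
instead, with its two end wires as legs. The result is a shape. Each of
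its labelings is a walk from the row on the first wires to the row on the
last wires. So $f_U$ in \eqref{eq:f} is a walk statistic.

\begin{proposition}\label{prop:closed}
Let $\zeta:=n^{-1/12}$, and let $\gamma(B)$ count the connected components
of $B$ with empty boundary. If $c_k$ is small enough, then
$\nu(B\subseteq A)\le p^{|B|}\zeta^{|\partial B|+\gamma(B)}$.
\end{proposition}
\begin{proof}
Consider placements in which exactly $q$ lanes have all their nodes in the
image. Then $q\ge\gamma(B)$. Any other lane that meets the image carries a
dangling variable. So the number $j$ of variables placed on seams is at
most $q+d$.

Choose these variables and their lanes, in at most $V^{2j}$ ways. Cutting
the seams leaves at most $d+e+2j$ loose ends. By Lemma~\ref{lem:marking}
there are at most $3^{d+e+2j}$ markings, each with $r!^{|B|}$ routings.
Strands that end at a seam or a leg are pinned, and $q$ of them are whole
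lanes. The pattern has at most $rd$ free strands. There are at most $V^2$
pairs $(q,j)$, and $d+e+q\ge1$. Lemma~\ref{lem:splice}, \eqref{eq:place},
and \eqref{eq:slack} now give
\begin{equation}\label{eq:closed}
 \nu(B\subseteq A)\le p^{|B|}\max_q\,
 V^{C_k(d+e+q)}\,n^{-(d-e)/2}\,\psi_q ,
\end{equation}
where $q$ ranges over the values that occur and $C_k\ge1$. Choose $c_k$ so
that $V^{C_k}\le n^{1/100}$.

If $q\ge1$, then $e\le2$ gives
$n^{-(d-e)/2}\psi_q\le3n^{-(d+e)/2-q}$, which suffices. If $q=0$, we claim
that $d\ge e+1$. This is clear for $e=0$. For $e\ge1$, lane $1$ carries at
least $e$ dangling variables. A piece with a leg in the image also
occupies another lane. Either that lane meets the image, or the root of
the piece is dangling, and both cases give one more dangling variable.
Hence $(d-e)/2\ge(d+e)/10$, which again suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
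A subfamily $B\subseteq A'$ is determined by $\partial B$, one bit for each
component of $A'$ that meets $\partial B$, and the list of closed
components that $B$ contains. There are at most $\ell$ components. Hence
$\Sigma\le(1+2\zeta)^{V+\ell}-1=o(1)$. Also $V^2=o(m)$. By
Lemma~\ref{lem:moments}, $f_Ux^U\to1$ in $L^2$ under the planted law, and
$f_U\to0$ in $L^2$ under the null. Take $U=\varnothing$ for detection and
$|U|=2$ for the correlation.
\end{proof}

\section{Guided walks: all levels}\label{sec:guided}

Now let $\ell=o(n)$, so that $L:=\log(n/\ell)\to\infty$. Fix a constant
$w=(k-1)^\tau$ with $\tau\ge1$, and suppose that $\ell=bw$ and $|U|=2b$.
The constants $c,C$ do not depend on $w$. Take $t$ from
Lemma~\ref{lem:empty} with $t_0=\lceil2\ell L/(c_0w)\rceil$. Then
\begin{equation}\label{eq:t}
 t\le C\ell L/w,\qquad
 \Lambda:=V/\ell\le CL,\qquad
 \psi_q\le3(\ell/n)^{2q/w}.
\end{equation}

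A \emph{guide} is a complete $(k-1)$-ary tree with $\tau$ levels of nodes.
Its top node has one leg, and its bottom nodes have $w$ \emph{leaf wires}
in total. Take $b$ left guides and $b$ right guides. Identify the left
leaf wires with the first wires of the lanes of the random heap, in a
fixed order. Identify the right leaf wires with the last wires, through an
independent uniform permutation $\pi$. Each side has
$(\ell-b)/(k-2)\le\ell$ nodes. Every component contains a leg, so no two
nodes meet the same wires and we obtain a shape. Let $\nu$ be the
resulting law.

\subsection{The overlap bound}

\begin{proposition}\label{prop:guided}
With $\zeta:=(\ell/n)^{1/7}$, we have
$\nu(B\subseteq A)\le p^{|B|}\zeta^{|\partial B|}$. Consequently, under
$P_{\rho,x}$,
\[
 \eu^{-s}\le\E[f_Ux^U]\le1,\qquad \E f_U^2\le\eu^s,
 \qquad s:=C\ell L(\ell/n)^{1/7}=o(\ell).
\]
\end{proposition}
\begin{proof}
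\emph{Types.} The \emph{type} of a placement records the partition
$B=B_-\cup B_0\cup B_+$ into members on the left guides, the heap, and the
right guides. It also records the marking and routing of $B_0$. A variable
that $B_0$ shares with $B_-$ is an input, and one that it shares with
$B_+$ is an output. By Lemma~\ref{lem:marking}, each partition has at most
$3^d\,r!^{|B|}$ types.

Fix a type that occurs. The families $B_-$ and $B_+$ are forests, with $j$
members and $j'$ components in total. A \emph{port} is a variable that
lies in exactly one member of a forest, counted once for each forest in
which this happens. Regard a variable shared by $B_-$ and $B_+$ as an
empty strand. Let $u_0$, $u_1$, and $q$ count the strands of $B$ with
zero, one, and two ends at ports. Let $d_1$ count the dangling ports.
Counting ports and dangling variables gives
\begin{equation}\label{eq:ports}
 (k-2)j+2j'=e+d_1+u_1+2q,
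 \qquad
 d=d_0+d_1+u_1+2u_0 .
\end{equation}
In particular, $j\le d+e+2q$.

\emph{Legs are paid for.} From each of the $e$ legs in the image, follow
the $w$ routes that go down its guide, along a lane, and to the first node
on the other side. A route that stays in the image uses one of the $q$
whole lanes, and each lane serves at most two routes. Every other route
first leaves the image through a dangling variable. The routes that first
leave through a given variable all pass through one of the $k-1$ lower
wires of one top node, so there are at most $w/(k-1)$ of them. Therefore
\begin{equation}\label{eq:legs}
 e\le\frac d2+\frac{2q}w .
\end{equation}

\emph{One type.} The two forests can be placed in at most
$\ell^{j'}(k!)^j$ ways: choose one node for each component, and a
bijection from variables to wires at each member. Each of the $q$ whole
lanes then prescribes a value of $\pi$. This has probability at most
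$1/(\ell)_q\le(3/\ell)^q$. Given $\pi$, all strands with an end at a port
are pinned. Also $(2b)_e\ge(\ell/3w)^e$. By Lemma~\ref{lem:splice}, the
type contributes to \eqref{eq:place} at most
\[
 \ell^{j'}(k!)^j\Bigl(\frac3\ell\Bigr)^q
 \omega^{|B_0|+d_0}V^{u_0+rd_0}\,\psi_q\,
 \Bigl(\frac{3w}\ell\Bigr)^e(n-V)^{-(k|B|+d-e)/2}.
\]
Since $\omega\asymp\ell^{1-k/2}$, the first identity in \eqref{eq:ports}
gives $\ell^{j'}\le(C\omega)^j\ell^{(e+d_1+u_1)/2+q}$. For odd $k$ we also
have $\omega V^r\le C\Lambda^r\ell^{1/2}$. By the second identity, the
total power of $\ell$ is
\[
 \frac{e+d_1+u_1}2+q-q+\frac{d_0}2+u_0-e=\frac{d-e}2 .
\]
Using $j\le d+e+2q$, we may insert a factor $(\eps/8)^j$ at the cost of
enlarging $C$. So the contribution is at most
\[
 \bigl(\omega(n-V)^{-k/2}\bigr)^{|B|}\,(\eps/8)^j\,
 (Cw\Lambda^r)^{d+e}\,C^q\,(\ell/n)^{(d-e)/2}\,\psi_q .
\]

\emph{Summing.} By \eqref{eq:legs}, $(d-e)/2\ge(d+e)/6-4q/(3w)$. By
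\eqref{eq:t}, $C^q(n/\ell)^{4q/(3w)}\psi_q\le1$ for large $n$, and
$3Cw\Lambda^r(\ell/n)^{1/6}\le\zeta$. The sum of $(\eps/8)^j$ over all
partitions of $B$ is $(1+\eps/4)^{|B|}$. Summing over types and applying
\eqref{eq:slack} proves the first claim.

Every component of a family $A'$ contains a leg, so the map
$B\mapsto\partial B$ is injective on its subfamilies. Hence
$1+\Sigma\le(1+\zeta)^V$. Finally, $m\ge cn$ gives $V/m\le\zeta$, and
Lemma~\ref{lem:moments} applies.
\end{proof}

\subsection{Evaluation}

From a labeled shape, forget the lane numbers, the routings, the order of
the guides on each side, and the order of the children in each guide. We
call what remains a \emph{guided walk}. It consists of a left forest of
$k$-sets, a set of moves leading from its leaves to another row, and a
right forest on that row. Let $J:=2(\ell-b)/(k-2)$ be the number of guide
nodes. A guided walk with $u$ moves comes from exactly
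\begin{equation}\label{eq:mult}
 (b!)^2\,((k-1)!)^J\,(r!)^{\sigma u}
\end{equation}
triples $(h,\pi,\text{labeling})$, one for each choice of the forgotten
orders and routings. So $f_U$ is a sum of $Y^A$ over guided walks, with
explicit positive coefficients that depend only on $u$.

\begin{lemma}\label{lem:eval}
One can compute a random $\widetilde f_U$ that has the same planted mean
as $f_U$ and satisfies $\E\widetilde f_U^2\le(1+1/n)\E f_U^2$, in time
$(\eu n/\ell)^\ell\,\eu^{Ct}(mn)^C$. If $\rho$ is fixed and
$\rho^2m\le C\,\KS_\ell$, the expected time under either law is at most
$(n/\ell)^{\ell/2}\,\eu^{C_\rho t}\,n^C$.
\end{lemma}
\begin{proof}
Color the variables independently and uniformly with $V$ colors. A guided
walk is \emph{colorful} if its variables get distinct colors. This has a
known probability, at least $\eu^{-V}$, which depends only on $u$. Sum over
the colorful guided walks, divide each term by this probability, and
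average over $\lceil n\eu^V\rceil$ colorings. Each guided walk is then
multiplied by a weight of mean $1$ and second moment at most $1+1/n$. The
moment bounds follow from Cauchy--Schwarz and the nonnegativity in
\eqref{eq:pair}.

For one coloring, we scan guided walks in a canonical order. Read the left
forest level by level from its legs, then the moves layer by layer, and
then the right forest level by level from its leaves. Here the layer of a
move is one more than the largest layer that supplies one of its inputs,
with the starting row as layer $0$. Within a level or layer, order the
steps by their least input variable.

Each step replaces some variables of a \emph{frontier}, of size at most
$\ell$, by new ones. Whether a step may come next depends only on the
frontier, its subsets created in the current and previous level or layer,
the last least input, the level and move counters, and the set of colors
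used so far. Dynamic programming over these states computes the sum for
each $u$. There are at most $3^\ell2^Vn^C$ states per frontier, each with
$n^C$ transitions, and at most $(\eu n/\ell)^\ell$ frontiers.

For the second bound, store only the states reached through supports
present in the instance. Any $j$ distinct supports are all present with
probability at most $\lambda^j$. The expected number of partial left
forests is at most
\[
 4^b(1+km/n)^{\ell/(k-2)}\le C_\rho^\ell\,(n/\ell)^{\ell/2}.
\]
From a given row, the expected number of sets of at most $t$ moves is at
most $\sum_{|h|\le t}(\lambda n^{k/2}/r!)^{\sigma|h|}\le\eu^{C_\rho t}$,
by \eqref{eq:W}. Each of the $\tau$ levels of a partial right forest
contributes a factor at most
$\sum_j(\ell^{k-1}n\lambda)^j/j!\le\eu^{C_\rho\ell}$. Since
$\tau\ell=o(t)$, the product is at most
$(n/\ell)^{\ell/2}\eu^{C_\rho t}$.
\end{proof}

\section{From correlation to recovery: proof of the inference theorem}
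\label{sec:recovery}

\subsection{Amplification by resampling}

Fix $\delta\in(0,1)$. To \emph{resample} an instance, keep each clause
with probability $(1-\delta)^2$, and otherwise replace it by a fresh null
clause. This turns $P_{\rho,x}$ into $P_{\rho',x}$, where
$\rho':=(1-\delta)^2\rho$.

\begin{lemma}\label{lem:amplify}
Suppose that a randomized procedure succeeds with probability at least
$\alpha$ under $P_{\rho',x}$. Let $\alpha(I)$ be its success probability
on a resampling of $I$. Then, under $P_{\rho,x}$,
\[
 \E\log\frac1{\alpha(I)}\le\frac1\delta\log\frac1\alpha .
\]
\end{lemma}
\begin{proof}
Let $\E_\rho$ denote the average over one planted clause of bias $\rho$,
and let $T:=(1-\delta)\mathrm{Id}+\delta\E_\rho$. We use the following
case of reverse hypercontractivity, due to Mossel, Oleszkiewicz, and
Sen~\cite{MOS}: for $\phi\ge0$,
\begin{equation}\label{eq:MOS}
 \E\log T^{\otimes m}\phi\ \ge\ \delta^{-1}\log\E\phi^\delta .
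\end{equation}
We recall a proof. For $u\ge0$ and $v:=\delta+(1-\delta)u$,
\[
 \log v\ge(u^\delta-1)/\delta-\delta(u-1).
\]
Indeed, equality holds at $u=1$, and the derivative of the difference is
$(1-\delta)/v+\delta-u^{\delta-1}$. By the AM--GM inequality, this is
nonnegative for $u\ge1$ and nonpositive for $u\le1$. Taking $u=\phi$ with
$\E\phi=1$ proves the case $m=1$. Induction on $m$, using the concavity of
$\phi\mapsto(\E\phi^\delta)^{1/\delta}$, gives \eqref{eq:MOS}.

Now let $T':=(1-\delta)\mathrm{Id}+\delta\E_{-(1-\delta)\rho}$. The law of
one clause is affine in its bias, so
$TT'=(1-\delta)^2\mathrm{Id}+(1-(1-\delta)^2)\E_0$. This is the resampling
operator. Hence $\alpha(\cdot)=T^{\otimes m}\phi$ for a function $\phi$
with values in $[0,1]$. It satisfies
$\E\phi^\delta\ge\E\phi=\E\alpha(I)\ge\alpha$. Apply \eqref{eq:MOS}.
\end{proof}

\subsection{A short list of assignments}

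\begin{proposition}\label{prop:list}
Suppose that $\rho'$ and $\ell=bw$ satisfy the assumptions of
Section~\ref{sec:guided}. From $I\sim P_{\rho,x}$ one can compute at most
$2^{4b}$ assignments such that, with probability $1-o(1)$, one of them
differs from $x$ in $o(n)$ coordinates. The cost is $\eu^{O(b)}n^{O(1)}$
evaluations of statistics $\widetilde f_U$ on resamplings of $I$.
\end{proposition}
\begin{proof}
All statistics are computed at bias $\rho'$. We absorb the factor $1+1/n$
of Lemma~\ref{lem:eval} into $s$.

If $\ell\le n^{1/9}$, then $s=o(1)$, so $\widetilde f_Ux^U\to1$ in $L^2$.
Fix a set $U_0$ of size $2b-1$, and give each $v\notin U_0$ the sign of
$\widetilde f_{U_0\cup\{v\}}$. Output this assignment and its negative.

Otherwise $b\to\infty$. Put $H:=4b$, and let $R=(v_1,\ldots,v_H)$ be a
tuple of distinct variables. Compute $\widetilde f_U$ for all
$U\subset R$ of size $2b$, and guess $z\in\{\pm1\}^R$ with probability
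\[
 \frac{\bigl(\sum_U\widetilde f_Uz^U\bigr)^2}{2^H\sum_U\widetilde f_U^2}.
\]
These probabilities sum to one by Parseval's identity; if the denominator
vanishes, guess arbitrarily. By Cauchy--Schwarz, the guess equals $x|_R$
with probability at least
\[
 \frac{\bigl(\sum_U\E[\widetilde f_Ux^U]\bigr)^2}
 {2^H\sum_U\E\widetilde f_U^2}
 \ge2^{-H}\binom H{H/2}\eu^{-3s}\ge\frac{\eu^{-3s}}{H+1}.
\]
Write the last quantity as $\eu^{-\theta^2H}$, so that $\theta=o(1)$. By
Lemma~\ref{lem:amplify} and Markov's inequality,
$\alpha(I)\ge\eu^{-\theta H}$ except with probability $\theta/\delta$.
Repeat the guess on $\lceil H\eu^{\theta H}\rceil$ independent resamplings.
This gives a list $\cL_R$, with $\log|\cL_R|=o(H)$, that contains $x|_R$
with probability $1-o(1)$.

Next we use the halving algorithm~\cite{Lit}. Predict $x_{v_j}$ by a
majority vote among the members of $\cL_R$ that agree with $x$ on
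$v_1,\ldots,v_{j-1}$. Each mistake removes at least half of these members.
So if $x|_R\in\cL_R$, there are at most $\log_2|\cL_R|=o(H)$ mistakes. For
uniform $j$ and $R$, the prediction is therefore wrong with probability
$o(1)$.

The algorithm draws $j$ and all entries of $R$ other than $v_j$. It
computes $\cL_R$ for every possible value of $v_j$. Each of the $2^{j-1}$
guesses for $x_{v_1},\ldots,x_{v_{j-1}}$ then yields a prediction for all
variables but the $H-1$ drawn ones, which we set arbitrarily. The correct
guess makes $o(n)$ errors in expectation, and Markov's inequality finishes
the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Discard clauses so that $m=\lceil(1+\eps)\rho^{-2}\KS_\ell\rceil$. Choose
$\delta$ with $(1-\delta)^4(1+\eps)\ge(1+\eps/3)^2$, and $\gamma>0$ with
$(1-\gamma)^{1-k/2}<1+\eps/3$. Let $w$ be a large power of $k-1$, fixed
below, and let $\ell_0$ be a sufficiently large multiple of $w$.

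If $\ell<\ell_0$, put $\ell':=\ell_0$. Otherwise let $\ell'$ be the largest
multiple of $w$ that is at most $(1-\gamma)\ell$. By monotonicity in the
first case and Lemma~\ref{lem:critical}(3) in the second,
$\KS_{\ell'}\le(1+\eps/3)\KS_\ell$. So \eqref{eq:above} holds for
$(\rho',\ell',\eps/3)$. Compute the list of Proposition~\ref{prop:list} at
level $\ell'$, and output the member $\widehat x$ that maximizes
\[
 \Phi(z):=\frac1m\sum_iy_iz^{F_i}.
\]
Declare the instance planted if $\Phi(\widehat x)\ge\rho/2$.

\emph{Correctness.} By Hoeffding's inequality and a union bound, with
probability $1-o(1)$ every $z\in\{\pm1\}^n$ has
$|\Phi(z)-\E\Phi(z)|\le2\sqrt{n/m}$. This is $o(\rho)$, because
$\rho^2m/n\to\infty$. Under the null, $\E\Phi(z)=0$. Under planting,
$\E\Phi(z)=\rho\bigl((\langle z,x\rangle/n)^k+O(1/n)\bigr)$. Some member
of the list has $\Phi=(1-o(1))\rho$, so
$(\langle\widehat x,x\rangle/n)^k=1-o(1)$. This proves both detection and
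recovery.

\emph{Running time.} For $\ell<\ell_0$ the time is $(n/\rho)^{O(1)}$.
Otherwise, with $L=\log(n/\ell)$, Lemma~\ref{lem:eval} and \eqref{eq:t}
bound it by
\[
 \exp\bigl((1-\gamma+C/w+o(1))\,\ell L\bigr)\,(n/\rho)^{O(1)}.
\]
Take $w>2C/\gamma$ and use $\binom n\ell\ge\eu^{\ell L}$. For fixed
$\rho$, the expected time is at most
$\exp\bigl((\tfrac{1-\gamma}2+C_\rho/w+o(1))\ell L\bigr)n^{O(1)}$. Take
$w>4C_\rho/\gamma$, and abort after $n$ times this bound, which happens
with probability at most $1/n$.\qed

\section{Matching lower bounds in the same model}\label{sec:lower}

Now assume $\rho^2m\le(1-\eps)\KS_\ell$. Put $\omega:=pn^{k/2}/r!$ and
$\xi:=\omega^\sigma$, so that $\xi\le(1-\eps)\xi_\ell$.

\subsection{From noise to percolation}

\emph{Keep} each clause independently with probability $\rho^2$, and call
an index set \emph{kept} if all its clauses are.

\begin{lemma}\label{lem:perc}
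Let $\mathcal A$ be a family of index sets, determined by the supports, and
let $g=\sum_{A\in\mathcal A}g_Ay_A$ have support-dependent coefficients.
Then
\begin{align*}
 (\E_P[gx^U])^2&\le\E_P[g^2]\cdot
 \Pr\{\text{some }A\in\mathcal A\text{ with }\partial A=U\text{ is kept}\},\\
 (\E_Pg-\E_Qg)^2&\le\Var_Q(g)\cdot
 \E\,\#\{\text{kept nonempty }A\in\mathcal A\text{ with }\partial A=\varnothing\}.
\end{align*}
\end{lemma}
\begin{proof}
Let $G:=\sum_{\partial A=U}g_A\prod_{i\in A}\eta_i$. Averaging over $x$
gives $\E[gx^U]=\E G$ and $\E g^2\ge\E G^2$. Replace $\eta_i$ by $1/\rho$
if clause $i$ is kept, and by $0$ otherwise. This preserves the first two
moments of each $\eta_i$, and hence those of $G$. The new $G$ vanishes
unless some $A$ with boundary $U$ is kept, so Cauchy--Schwarz gives the
first bound.

For the second, $\E_Pg-\E_Qg$ is the expected sum of $g_A\rho^{|A|}$ over
nonempty $A$ with $\partial A=\varnothing$, while
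$\Var_Qg\ge\E\sum_{A\ne\varnothing}g_A^2$. Apply Cauchy--Schwarz again.
\end{proof}

\subsection{Recutting a walk}

Consider a rainbow walk from $S$ to $T$, with $U=S\sd T$ of size $2b$.
Form a digraph $D$ whose vertices are its moves. The moves that toggle a
variable $v$ alternately add it and remove it. Draw an arc labeled $v$
from each move that adds $v$ to the next move that removes it. If
$v\in S\cap T$ is toggled at all, draw a \emph{return arc} from its last
move to its first. Give the first move of each $v\in S\setminus T$ an
incoming half-arc, an \emph{entry}. Give the last move of each
$v\in T\setminus S$ an outgoing half-arc, an \emph{exit}.

Counting half-arcs, every vertex has in-degree and out-degree $a$. So each
weak component has as many entries as exits. The set $X$ of return arcs
has size at most $\ell-b$, and $D-X$ is acyclic. The next lemma is a known
exchange argument for feedback arc sets in Eulerian digraphs;
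see~\cite{PP}.

\begin{lemma}\label{lem:recut}
Suppose that $D$ is balanced in this sense, that every component has an
entry, and that $D-X$ is acyclic. Then there is $X'$ with $|X'|\le|X|$
such that $D-X'$ is acyclic and every vertex is reachable in it from an
entry.
\end{lemma}
\begin{proof}
Let $R$ be the set of vertices reachable from entries in $D-X$, and
suppose that $R^c\ne\varnothing$. All arcs from $R$ to $R^c$ lie in $X$.
Since $R^c$ has no entry, they are at least as numerous as the arcs from
$R^c$ to $R$. There is at least one of them, because every component meets
$R$. Remove the former arcs from $X$ and add the latter. This does not
enlarge $X$, creates no cycle, and strictly enlarges $R$. Repeat.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(1)}

\emph{Recovery.} Suppose that a rainbow walk with boundary $U$ is kept.
Discard the components of $D$ without entries, apply
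Lemma~\ref{lem:recut}, and cut each arc of $X'$ into two half-arcs. This
gives an acyclic network with $j\le\ell$ incoming and $j$ outgoing
half-arcs. Number the entries $1,\ldots,b$ in increasing order of their
variables. Number the other incoming half-arcs in any of $(j-b)!$ ways,
and route each clause in any of $r!$ ways.

Each choice gives a heap $h$ whose nonempty lanes are exactly $[j]$ and
whose minimal pieces all meet $[b]$. Its wires carry variables, not
necessarily distinct, and its nodes carry distinct kept clause indices.
Different choices give different labeled heaps, since a wire is identified
by its variable and the index at one of its ends.

We count these labeled heaps for a fixed $h$, which has
$j+k\sigma|h|/2$ wires. The first wires of the lanes in $[b]$ can be
labeled in $\binom{2b}b$ ways. The labels of the $j$ last wires are a
rearrangement of the rest of $U$ and the labels of the other first wires,
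so they have at most $j!$ choices. The remaining $k\sigma|h|/2-b$ wires
have $n$ choices each. Given the variables, the expected number of ways to
choose the kept indices is at most $p^{\sigma|h|}$. Dividing by the
multiplicity $(j-b)!\,(r!)^{\sigma|h|}$ and using $j\le a|h|$, we find
that the probability in Lemma~\ref{lem:perc} is at most
\begin{equation}\label{eq:lower}
 \binom{2b}b\,n^{-b}\sum_h(a|h|)^b\,\xi^{|h|},
\end{equation}
where $h$ ranges over the heaps in \eqref{eq:inversion}. With
$\xi':=(1-\eps/2)\xi_\ell$, we have
$(a|h|)^b\xi^{|h|}\le(Cb)^b(\xi')^{|h|}$. By
Lemma~\ref{lem:critical}(2), \eqref{eq:lower} is at most $(Cb/n)^b$.

\emph{Detection.} Call an index set \emph{primitive} if it is the set of
clauses of a connected digraph of moves as above, with no half-arcs, that
becomes acyclic after removing at most $\ell$ arcs. This property depends
only on the supports in the set. Cutting one of the removed arcs creates
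an entry and an exit with the same variable. The count above applies with
$b=1$, and with $n$ choices for this variable in place of $\binom{2b}b$.
So the expected number $M$ of kept primitive sets is at most
$\sum_ha|h|\xi^{|h|}\le C$.

The index set of a closed rainbow walk is a disjoint union of primitive
sets, and disjoint index sets are independent. So the expected number of
kept nonempty ones is at most $\sum_{i\ge1}M^i/i!\le\eu^C$.
Lemma~\ref{lem:perc} bounds $\Adv_\ell^2$ by this number.\qed

\subsection{Guided walks}

\begin{proposition}\label{prop:guided-lower}
Let $\ell=bw$ and $|U|=2b$, and let $\rho^2m\le(1-\eps)\KS_\ell$. Let $g$
be a linear combination of monomials whose supports form guided walks, of
any length, with support-dependent coefficients. Then
$(\E_P[gx^U])^2\le C^\ell(\ell/n)^b\,\E_P[g^2]$.
\end{proposition}
\begin{proof}
A shape with $v=J+\sigma|h|$ nodes has $kv/2-b$ wires besides its legs. By
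\eqref{eq:mult} and Lemma~\ref{lem:critical}(2), the expected number of
kept guided walks is at most
\[
 \sum_h\frac{\ell!\,(2b)!\,n^{kv/2-b}\,p^v}{(b!)^2\,(r!)^{\sigma|h|}}
 \le4^b\,\ell!\,n^{-b}\,(r!\,\omega_\ell)^J\,\eps^{-\ell}.
\]
Here $\omega_\ell^J\le C^\ell\ell^{b-\ell}$. Apply Lemma~\ref{lem:perc}.
\end{proof}

For fixed $w$ and $\ell=o(n)$, the squared correlation of guided walks with
$x^U$ therefore jumps at $\KS_\ell$, from at most
$(\ell/n)^{(1-o(1))b}$ to at least $\eu^{-o(b)}$.

\section{Discussion and open problems}

\paragraph{A spectral algorithm at the threshold.}
At $k=2$, the Ihara--Bass formula converts non-backtracking walks into the
Bethe Hessian. The inversion formula \eqref{eq:inversion} suggests a
higher-level analogue, an alternating sum over sets of simultaneous moves.
We do not know whether such an operator has an informative eigenvector all
the way down to $\KS_\ell$. That would bear on the question about Kikuchi
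Hessians in~\cite{SH}.

\paragraph{Larger classes of statistics.}
The threshold $\KS_\ell$ belongs to the Kikuchi graph. One can also allow
walks that reuse clauses, or all clause sets that can be assembled through
boundaries of size at most $\ell$. The thresholds of these classes remain
open.

\paragraph{Refutation.}
Our analysis uses the independence of the noise, so it gives no
certificates. The optimal constant for strong refutation at level $\ell$
is still unknown.

\paragraph{Linear levels.}
We use $\ell=o(n)$ both to label wires almost independently and to make
overlaps rare. For $\ell=\Theta(n)$ the lower bound still holds, but we do
not expect it to be tight.

\begin{thebibliography}{99}\small
\bibitem{SH} A.~Schmidhuber and M.~B.~Hastings, \emph{The Kikuchi hierarchy is sharp for $k$XOR}, arXiv:2607.29672 (2026).
\bibitem{KS} H.~Kesten and B.~P.~Stigum, \emph{Additional limit theorems for indecomposable multidimensional Galton--Watson processes}, Ann.\ Math.\ Statist.\ 37 (1966), 1463--1481.
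\bibitem{Mas} L.~Massouli\'e, \emph{Community detection thresholds and the weak Ramanujan property}, STOC 2014.
\bibitem{MNS} E.~Mossel, J.~Neeman, and A.~Sly, \emph{A proof of the block model threshold conjecture}, Combinatorica 38 (2018), 665--708.
\bibitem{BLM} C.~Bordenave, M.~Lelarge, and L.~Massouli\'e, \emph{Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs}, Ann.\ Probab.\ 46 (2018), 1--71.
\bibitem{HS} S.~B.~Hopkins and D.~Steurer, \emph{Efficient Bayesian estimation from few samples: community detection and related problems}, FOCS 2017.
\bibitem{WEM} A.~S.~Wein, A.~El~Alaoui, and C.~Moore, \emph{The Kikuchi hierarchy and tensor PCA}, FOCS 2019.
\bibitem{Has} M.~B.~Hastings, \emph{Classical and quantum algorithms for tensor principal component analysis}, Quantum 4 (2020), 237.
\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math.\ 85, Springer, 1969.
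\bibitem{Vie} G.~X.~Viennot, \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas}, Lecture Notes in Math.\ 1234, Springer, 1986, 321--350.
\bibitem{GKM} V.~Guruswami, P.~K.~Kothari, and P.~Manohar, \emph{Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random}, STOC 2022.
\bibitem{HKM} J.-T.~Hsieh, P.~K.~Kothari, and S.~Mohanty, \emph{A simple and sharper proof of the hypergraph Moore bound}, SODA 2023.
\bibitem{ZRL} Z.~Zhu, J.~Ren, and Q.~Liu, \emph{The sum-of-squares degree of random $k$-XOR}, arXiv:2612.32897 (2026).
\bibitem{KX} P.~K.~Kothari and J.~Xu, \emph{Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices}, SODA 2026.
\bibitem{BKNPW} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang, \emph{Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian limits}, arXiv:2610.02008 (2026).
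\bibitem{Li} Z.~Li, \emph{A smooth computational transition in tensor PCA}, arXiv:2509.09904 (2025).
\bibitem{Mao} S.~Mao, \emph{Near optimal algorithms for noisy $k$-XOR under low-degree heuristic}, arXiv:2604.10457 (2026).
\bibitem{GHOS} M.~Gupta, W.~He, R.~O'Donnell, and N.~G.~Singer, \emph{A classical quadratic speedup for planted $k$XOR}, arXiv:2508.09422 (2025).
\bibitem{HCE} A.~Babakhani, E.~Fontana, J.~L.~Kim, S.~Chakrabarti, and R.~Shaydulin, \emph{Hypergraph cycle enumeration for efficient inference of planted $k$-XOR with smooth trade-off}, arXiv:2610.40941 (2026).
\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick, \emph{Color-coding}, J.\ ACM 42 (1995), 844--856.
\bibitem{SOKB} A.~Schmidhuber, R.~O'Donnell, R.~Kothari, and R.~Babbush, \emph{Quartic quantum speedups for planted inference}, Phys.\ Rev.\ X 15 (2025), 021077.
\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347 (2022).
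\bibitem{Lyons} R.~Lyons, \emph{Random walks, capacity and percolation on trees}, Ann.\ Probab.\ 20 (1992), 2043--2088.
\bibitem{EKPS} W.~Evans, C.~Kenyon, Y.~Peres, and L.~J.~Schulman, \emph{Broadcasting on trees and the Ising model}, Ann.\ Appl.\ Probab.\ 10 (2000), 410--433.
\bibitem{She} J.~B.~Shearer, \emph{On a problem of Spencer}, Combinatorica 5 (1985), 241--245.
\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz, and A.~Sen, \emph{On reverse hypercontractivity}, Geom.\ Funct.\ Anal.\ 23 (2013), 1062--1097.
\bibitem{Lit} N.~Littlestone, \emph{Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm}, Mach.\ Learn.\ 2 (1988), 285--318.
\bibitem{PP} K.~Perrot and T.~V.~Pham, \emph{Feedback arc set problem and NP-hardness of minimum recurrent configuration problem of chip-firing game on directed graphs}, Ann.\ Comb.\ 19 (2015), 373--396.
\end{thebibliography}
\end{document}
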